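\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[A non-log-concave Duistermaat--Heckman measure]
{A non-log-concave Duistermaat--Heckman measure from the area of a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Karshon's theorem that the Duistermaat--Heckman
function of a compact Hamiltonian circle manifold need not be log-concave.
The example is a quotient by $\Z^2$ of $\R^2\times T^2\times S^2$ with its
standard product symplectic form. Its Duistermaat--Heckman function is
$1+s^2$, the area of a square whose side is the vector $(s,1)$.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that the circle $\R/\Z$ acts effectively on a compact connected
symplectic manifold $(M,\omega)$ of dimension $2n$, with generating vector
field $\xi$ and with a {\bf moment map}
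$$ \Phi\colon M\to\R, \qquad \iota(\xi)\omega=-d\Phi. $$
The volume form $\omega^n/n!$ defines {\bf Liouville measure} on $M$.
The {\bf Duistermaat--Heckman measure} \cite{DH} of a Borel set
$E\subset\R$ is the Liouville measure of $\Phi^{-1}(E)$. Its continuous
density on the interval $\Phi(M)$ is the {\bf Duistermaat--Heckman
function}. We call this function {\bf log-concave} if it has a concave
logarithm.

Log-concavity holds in dimension four \cite{periodic} and in the K\"ahler
case \cite{graham}; see also \cite{okounkov}. Ginzburg and Knutson
conjectured that it holds for all Hamiltonian torus actions on compact
manifolds (see \cite{lin} for the history). Karshon \cite{karshon},
starting from an example of McDuff \cite{mcduff}, disproved this with a
circle action in dimension six. She builds a two-form from a connection
with prescribed curvature on a line bundle over $T^4$, checks that it is
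closed, computes its top power, and compactifies by symplectic cutting
\cite{lerman}. Lin \cite[Section~3]{lin} replaces $T^4$ by any closed
symplectic four-manifold with $b^+>1$. He works on a sphere bundle, using
minimal coupling, Thurston's nondegeneracy argument, and the
Duistermaat--Heckman theorem.

We prove Karshon's theorem in the following form: \emph{there is a compact
connected symplectic six-manifold with an effective Hamiltonian circle
action whose Duistermaat--Heckman function is $1+s^2$ on $[-1,1]$, and so
is not log-concave.}

The earlier proofs fix the manifold and then have to construct a
symplectic form on it. Here the form is a standard product form, and what
varies with the moment map is a lattice by which we divide. So closedness
and nondegeneracy are automatic, no connection, reduction or cutting is
needed, and the Duistermaat--Heckman function is the area of a cell of the
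lattice.

\subsection*{Acknowledgement}
The manifold obtained below is a sphere bundle over $T^4$ of the kind
found by Karshon; what we contribute is the description of it and the
resulting proof. Dividing a standard symplectic manifold by a twisted
lattice action is a familiar device from the Kodaira--Thurston manifold
\cite{thurston}, and the rotation in \eqref{action} is the classical
factor of automorphy of a line bundle over a torus.

\section{The construction}

On the unit sphere $S^2$, let $h\in[-1,1]$ be the height and let
$\theta\in\R/\Z$ be the longitude, measured in full turns. Then
$dh\wedge d\theta$ is a constant multiple of the round area form; in
particular, it extends over the poles as a symplectic form. Let
$T^2=\R^2/\Z^2$, and take the symplectic product
$$ X=\R^2\times T^2\times S^2, \qquad
   \omega=dp_1\wedge dq_1+dp_2\wedge dq_2+dh\wedge d\theta, $$
where $p\in\R^2$ and $q\in T^2$. Rotation of the sphere about its axis is
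a circle action on $X$ with moment map $h$.

Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
For $k\in\Z^2$ define $g_k\colon X\to X$ by
\begin{equation}\label{action}
  g_k(p,q,h,\theta)=\bigl(\,p+hk+Jk,\ q,\ h,\ \theta-k\cdot q\,\bigr).
\end{equation}
This map is smooth, also at the poles, because $h$ is smooth on $S^2$ and
the sphere is rotated by an angle $-k\cdot q\in\R/\Z$ that is smooth on
$T^2$. Since $q$ and $h$ are unchanged, $g_k\circ g_l=g_{k+l}$. Thus
$\Z^2$ acts on $X$. This action commutes with the circle action and
preserves $h$. It also preserves $\omega$: away from the poles
$$ g_k^*\omega
   =\omega+dh\wedge(k\cdot dq)-dh\wedge(k\cdot dq)=\omega, $$
and at the poles the equality follows by continuity.

The matrix $hI+J$ has determinant $1+h^2\neq0$, so we may use
$u=(hI+J)^{-1}p$ in place of $p$ as a global coordinate on $X$. The map
$g_k$ takes $u$ to $u+k$. Hence $\Z^2$ acts freely and properly
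discontinuously, and
$$ D=\{u\in[0,1)^2\}\subset X $$
is a fundamental domain with compact closure. Therefore $M=X/\Z^2$ is a
compact connected symplectic six-manifold. The circle action descends to
$M$, where it is effective because it is effective on the invariant set
$D$, and $h$ descends to a moment map $\Phi\colon M\to[-1,1]$.

We compute volumes in $D$. Liouville measure on $X$ is the product measure
$dp\,dq\,dh\,d\theta$. For fixed $(q,h,\theta)$, the points of $D$ form the
square in the $p$-plane spanned by $(h,1)$ and $(-1,h)$, which has area
$1+h^2$. The variables $q$ and $\theta$ range over sets of measure one.
So, by Fubini's theorem,
$$ \operatorname{vol}\Phi^{-1}(E)=\int_E(1+s^2)\,ds $$
for every Borel set $E\subset[-1,1]$. The Duistermaat--Heckman function is
therefore
\begin{equation}\label{function}
  \rho(s)=1+s^2, \qquad -1\le s\le 1.
\end{equation}
Since $\rho(0)<\rho(\tfrac12)=\rho(-\tfrac12)$, it is not log-concave.
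This completes the proof. \qed

\subsection*{Remark}
The same argument gives Karshon's own function, and others. Fix $A<B$ and
replace $h$ by an increasing affine function of the height with range
$[A,B]$; then $dh\wedge d\theta$ is still an area form. Replace $\R^2$,
$T^2$, $\Z^2$ by $\R^m$, $T^m$, $\Z^m$, and replace $J$ by any real
$m\times m$ matrix $C$ such that $sI+C$ is invertible for all $s\in[A,B]$.
The only change in the proof is that the square becomes the parallelepiped
$(hI+C)[0,1)^m$, so that
$$ \rho(s)=|\det(sI+C)|, \qquad A\le s\le B. $$
For $C=\left(\begin{smallmatrix}-2&-1\\1&-3\end{smallmatrix}\right)$ this
is the function $1+(2-s)(3-s)$ of \cite{karshon}, on an arbitrary interval
$[A,B]$. Taking $-C$ to be a companion matrix, we see that every real
polynomial of degree $m\ge1$ that is positive on $[A,B]$ is, up to a
positive constant factor, the Duistermaat--Heckman function of a compact
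connected Hamiltonian circle manifold of dimension $2m+2$ with moment
image $[A,B]$.

\begin{thebibliography}{DH}

\bibitem[DH]{DH} J. J. Duistermaat and G. J. Heckman,
\emph{On the variation in the cohomology of the symplectic form of the
reduced phase space}, Invent. Math. {\bf 69} (1982), 259--268.

\bibitem[G]{graham} W. Graham,
\emph{Logarithmic convexity of push-forward measures},
Invent. Math. {\bf 123} (1996), 315--322.

\bibitem[K1]{karshon} Y. Karshon,
\emph{Example of a non-log-concave Duistermaat-Heckman measure},
Math. Res. Lett. {\bf 3} (1996), 537--540; arXiv:dg-ga/9606007.

\bibitem[K2]{periodic} Y. Karshon,
\emph{Periodic Hamiltonian flows on four dimensional manifolds},
Mem. Amer. Math. Soc. {\bf 141} (1999), no.~672.

\bibitem[Le]{lerman} E. Lerman,
\emph{Symplectic cuts}, Math. Res. Lett. {\bf 2} (1995), 247--258.

\bibitem[Li]{lin} Y. Lin,
\emph{The log-concavity conjecture for the Duistermaat-Heckman measure
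revisited}, Int. Math. Res. Not. (2008); arXiv:math/0703297.

\bibitem[M]{mcduff} D. McDuff,
\emph{The moment map for circle actions on symplectic manifolds},
J. Geom. Phys. {\bf 5} (1988), 149--160.

\bibitem[O]{okounkov} A. Okounkov,
\emph{Brunn--Minkowski inequality for multiplicities},
Invent. Math. {\bf 125} (1996), 405--411.

\bibitem[T]{thurston} W. P. Thurston,
\emph{Some simple examples of symplectic manifolds},
Proc. Amer. Math. Soc. {\bf 55} (1976), 467--468.

\end{thebibliography}

\end{document}
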